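\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]%
{\begin{trivlist}\item[\hspace*{\labelsep}{\it #1.\/}]}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\para}{\medskip\noindent}

\begin{document}
\title{\bf A Direct Proof of the Harmonic Bound for 3D Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Han, Iwama and Zhang that 3D strip packing
can be approximated with asymptotic worst-case ratio arbitrarily
close to $T_\infty\approx1.69103$. We show two things: i) the theorem
has a short, self-contained proof without LP duality, for the same
algorithm and with a smaller additive term; ii) a change of one
parameter removes the need for a bin packing approximation scheme in
the algorithm. The proof stretches an optimal packing along one axis
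and reads one-dimensional bins off the lines through it.
\end{abstract}

\section{Introduction}
A packing problem becomes one-dimensional once the items have been
bundled into containers that differ in only one side. Caprara
\cite{Cap02} showed that for 2D bin packing such a bundling loses
asymptotically at most the factor $T_\infty=1.691\ldots$ of the
Harmonic algorithm \cite{LL85}. Han, Iwama and Zhang \cite{HIZ06}
obtained the same factor for 3D Strip Packing (3SP). Their algorithm,
3SSP, bundles boxes into {\em segments} of a common length and height,
and then packs the widths of the segments into bins.

Their analysis reaches the optimal packing through the dual of the bin
packing LP. It uses strong duality, chooses a monotone optimal dual
solution, extends it to a dual feasible function, and defines from it
a modified volume. This volume is bounded below in the segments, and
above by a product inequality for dual feasible functions. Five lemmas
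are imported along the way.

\para{\bf Our contribution} We prove the main theorem of \cite{HIZ06}
(Theorem 1 there and here) by constructing the bins from the optimal
packing. One change of coordinate stretches the strip to length about
$T_\infty$ and makes room for every box at its harmonically rounded
length. Each line in the width direction then meets boxes of total
width at most 1, so it is a bin. A few of these bins, suitably
repeated, hold almost all the segments.

This observation (Lemma~\ref{lemma:lines}) replaces the dual LP,
strong duality, the modified volume and three of the five imported
lemmas: the monotone solution, its extension and the product
inequality. The other two are classical facts about 1D bin packing,
and we prove them in the form we need. Thus no outside result enters
the proof of Theorem~\ref{theorem:main}. The separate result of
\cite{HIZ06} on square bases is not treated here.

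\para{\bf Previous results:}
For 3SP, the ratios before \cite{HIZ06} included 3.25 by Li and Cheng
\cite{LC90}, 2.67 by Miyazawa and Wakabayashi \cite{MW97}, and
$2+\epsilon$ by Jansen and Solis-Oba \cite{JS06}. The bound $T_\infty$
was published by Bansal, Han, Iwama, Sviridenko and Zhang
\cite{BHISZ13}, who relate bin packings of an instance to strip
packings of its harmonic rounding, and also reprove Caprara's theorem.
These two papers are the closest to ours; the comparison above is with
the text of \cite{HIZ06}. Jansen and Pr\"adel \cite{JP14} later
reached $3/2+\epsilon$ by a different algorithm, which rests on
structural results for 2D bin packing.

For multidimensional bin packing, Sharma's more recent analysis
\cite{Sha20} still follows Caprara's route through a monotone dual
solution. That a packing survives the rescaling of its items by a dual
feasible function is due to Fekete and Schepers \cite{FS04}; see
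\cite{BHISZ13,KKR25} for uses of the harmonic case. Our change of
coordinate is an explicit form of their result, suggested by the known
link between these functions and superadditivity \cite{CAV10}.

For 2D strip packing, reading a fractional bin packing off the lines
through a packing goes back to Kenyon and R\'emila \cite{KR00}, and
tall bundles were compared with fractional packings in \cite{HIYZ06}.
For 1D bin packing, Lemma~\ref{lemma:round} combines the linear
grouping of Fernandez de la Vega and Lueker \cite{VL81} with the
rounding of a solution of small support, as in Karmarkar and Karp
\cite{KK82}. We count slots cumulatively, as in \cite{EPR11}. What we
add is the way these ideas are put together.

\section{Problems and Notations}
An instance of 3SP is a list $L$ of boxes $R$ with length $l(R)$,
width $w(R)$ and height $h(R)$ in $(0,1]$. They are to be placed in
$[0,1]^2\times[0,\infty)$, parallel to the axes, unrotated and with
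disjoint interiors. We write $OPT(L)$ for the least possible height
and $A(L)$ for the height reached by an algorithm $A$. The
{\em asymptotic worst-case ratio} of $A$ is the upper limit of
$A(L)/OPT(L)$ as $OPT(L)\to\infty$.

For a finite list $I$ of numbers in $(0,1]$, let $OPT_{BP}(I)$ be the
least number of unit bins that hold $I$, and let $n_I(\tau)$ be the
number of entries of $I$ that are at least $\tau$.

\section{Basic tools for the algorithm and its analysis}

\para{\bf Fractional covers.}
A {\em pattern} is a finite list of positive numbers with sum at most
1. A {\em fractional cover} of $I$ is a finite family of patterns $P$
with coefficients $\beta_P\ge0$ such that
\begin{equation}\label{eqn:cover}
 \sum_P \beta_P\,n_P(\tau)\ \ge\ n_I(\tau)
 \qquad\text{for all }\tau\in(0,1].
\end{equation}
Its {\em cost} is $\sum_P\beta_P$.

\begin{lemma}\label{lemma:round}
Let $M>0$ and $0<\epsilon\le1$. If $I$ has a fractional cover of cost
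at most $M$, then $OPT_{BP}(I)\le(1+\epsilon)M+2\epsilon^{-2}$.
\end{lemma}
\begin{proof}
Integrating (\ref{eqn:cover}) over $\tau$ shows that $I$ has total
size at most $M$. Let $s_1\ge\dots\ge s_n$ be the items larger than
$\epsilon/2$, so that $n\le2M/\epsilon$. Put
$g=\lceil\epsilon M\rceil$ and
$r=\lfloor n/g\rfloor\le2\epsilon^{-2}$. From (\ref{eqn:cover}) we
keep only
\begin{equation}\label{eqn:few}
 \sum_P\beta_P\,n_P(s_{jg})\ \ge\ jg \qquad (j=1,\dots,r).
\end{equation}
We may then assume that at most $r$ coefficients are positive. Indeed,
otherwise the vectors $(n_P(s_{jg}))_{j\le r}$ with $\beta_P>0$
satisfy a nontrivial linear relation $\lambda$, whose sign we choose
so that $\sum_P\lambda_P\ge0$. Subtract from $\beta$ the largest
multiple of $\lambda$ that keeps it nonnegative. A coefficient
vanishes, (\ref{eqn:few}) is preserved, and the cost does not grow.

For each $P$ open $\lceil\beta_P\rceil$ bins, each divided into slots
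whose sizes are the entries of $P$. By (\ref{eqn:few}), the $jg$
largest slots have size at least $s_{jg}$. So for $j=1,\dots,r$ the
slots of ranks $(j-1)g+1,\dots,jg$ can take the items $s_i$ with
$jg\le i<(j+1)g$. The items with $i<g$ get one new bin each. This uses
at most $M+r+g-1\le(1+\epsilon)M+2\epsilon^{-2}$ bins.

Add the items of size at most $\epsilon/2$ by First Fit. If this opens
a bin, then all bins but the last are filled above $1-\epsilon/2$, and
there are at most $M/(1-\epsilon/2)+1\le(1+\epsilon)M+1$ bins.
\end{proof}

\para{\bf Harmonic function.}
Fix an integer $k\ge2$. A number $x$ has {\em type} $q<k$ if
$\frac1{q+1}<x\le\frac1q$, and then $f_k(x)=\frac1q$. It has type $k$
if $0<x\le\frac1k$, and then $f_k(x)=\frac{k}{k-1}x$. With $t_1=1$,
$t_{i+1}=t_i(t_i+1)$, and $m$ given by $t_m<k\le t_{m+1}$, put
\[
 T_k=\sum_{i=1}^m\frac1{t_i}+\frac{k}{k-1}\cdot\frac1{t_{m+1}},
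 \qquad T_\infty=\lim_{k\to\infty}T_k\approx1.69103 .
\]
The next lemma is due to Lee and Lee \cite{LL85}. A short proof is
included in the appendix.

\begin{lemma}\label{lemma:harmonic}
Every pattern $P$ satisfies $\sum_{x\in P}f_k(x)\le T_k$.
\end{lemma}

\para{\bf NFDH packing.}
Next Fit Decreasing Height \cite{CGJT80} takes rectangles from tallest
to shortest and places them side by side on a {\em level} of length 1.
A rectangle that does not fit starts the next level. The height of a
level is that of its first rectangle.

\section{The harmonic bound for 3D strip packing}

\subsection{Algorithm 3SSP}
We recall the algorithm of \cite{HIZ06}, with parameters $k\ge2$ and
$c>1$. The type of a box is the type of its length. A {\em segment} is
a container of length 1 and height $c$, as wide as its widest box.

\begin{enumerate}
\item List the boxes of each type by non-increasing width.
\item Cut each list into consecutive runs, one for each segment, using
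 GNF for the types $q<k$ and GNFDH for type $k$.
\item Pack the list $I(L)$ of segment widths into unit bins by an
 asymptotic PTAS. Each bin becomes a layer of height $c$ in the strip.
\end{enumerate}

\para{\bf GNF:} The segment consists of $q$ slips of length $1/q$.
Boxes are stacked in a slip until the next box would exceed height
$c$, and that box goes to the next slip. After the $q$-th slip a new
segment begins.

\para{\bf GNFDH:} The segment takes a maximal prefix of the remaining
list that NFDH, ignoring widths, packs within height $c$.

\subsection{Analysis of the algorithm}

\begin{theorem}\label{theorem:main}
For every list $L$, integer $k\ge2$, real $c>1$ and $0<\epsilon\le1$,
\[
 c\cdot OPT_{BP}(I(L))\ \le\
 \frac{c}{c-1}(1+\epsilon)\,T_k\,OPT(L)+2c\,(k+\epsilon^{-2}).
\]
\end{theorem}

In \cite{HIZ06} the additive term is $O(ck\epsilon^{-2})$. For fixed
$\epsilon$, the scheme of \cite{VL81} packs any list $I$ into at most
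$(1+\epsilon)OPT_{BP}(I)+O_\epsilon(1)$ bins in polynomial time. Hence
3SSP has asymptotic worst-case ratio at most
$\frac{c}{c-1}(1+\epsilon)^2T_k$, which is arbitrarily close to
$T_\infty$ for suitable constants.

Define the {\em weight} of a box as its rounded front area,
\[
 a(R)=f_k(l(R))\,h(R).
\]
We shall see that a segment uses up weight $c-1$, while an optimal
packing supplies all the weight from patterns of total cost
$T_k\,OPT(L)$. The first fact is essentially in \cite{HIZ06}.

\begin{lemma}\label{lemma:segment}
If a segment is not the last of its type, then its boxes have total
weight at least $c-1$.
\end{lemma}
\begin{proof}
Case 1. The type is $q<k$. Each of the $q$ slips has rejected a box,
so it is filled above height $c-1$ and has weight at least $(c-1)/q$.

\vskip 2mm\noindent Case 2. The type is $k$. Run NFDH on the boxes of
the segment together with the next box $R^*$ of the list. By
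maximality, the heights of the levels satisfy $h_1+\dots+h_p>c$. For
$i<p$, let $C_i$ be level $i$ followed by the first box of level
$i+1$. Its boxes have height at least $h_{i+1}$ and total length more
than 1. Suppose $R^*$ is on level $u$. Delete one box from each $C_i$:
the last if $i<u$, the box $R^*$ if $i=u$, and the first if $i>u$. The
resulting sets are disjoint and avoid $R^*$. The $i$-th has total
length more than $1-1/k$, hence weight at least $h_{i+1}$. The segment
therefore has weight at least $h_2+\dots+h_p>c-1$.
\end{proof}

The second fact is the main step.

\begin{lemma}\label{lemma:lines}
There is a family of sets $P\subseteq L$, each of total width at most
$1$, and there are numbers $\alpha_P\ge0$ such that
\[
 \sum_P\alpha_P=T_k\,OPT(L)\qquad\text{and}\qquad
 \sum_{P\ni R}\alpha_P=a(R)\quad\text{for every }R\in L.
\]
\end{lemma}
\begin{proof}
For $x\in[0,1]$, let $F(x)$ be the supremum of $\sum_if_k(x_i)$ over
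all finite lists of positive numbers with $\sum_ix_i\le x$, the empty
list included. By Lemma~\ref{lemma:harmonic}, $0\le F\le T_k$.
Appending $l$ to a list shows that
\begin{equation}\label{eqn:stretch}
 F(x)+f_k(l)\le F(x')\qquad\text{whenever }x+l\le x'\le1.
\end{equation}
Fix an optimal packing. To the box $R$ that occupies
$[x,x+l)\times[y,y+w)\times[z,z+h)$ assign the {\em shadow}
\[
 \big[F(x),\,F(x)+f_k(l)\big)\times[z,\,z+h).
\]
It has area $a(R)$, and by (\ref{eqn:stretch}) with $x'=1$ it lies in
$\Omega=[0,T_k]\times[0,OPT(L)]$.

If two boxes have disjoint $z$-intervals, their shadows are disjoint.
By (\ref{eqn:stretch}), the same holds if they have disjoint
$x$-intervals. So the boxes whose shadows contain a given point of
$\Omega$ have pairwise disjoint $y$-intervals, and they form a set $P$
of total width at most 1. For each set $P$ that occurs, possibly
empty, let $\alpha_P$ be the area of the points of $\Omega$ that give
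exactly this set. The two sums are then the area of $\Omega$ and the
area of the shadow of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Regard each set $P$ of Lemma~\ref{lemma:lines} as the pattern of its
widths. Fix $\tau\in(0,1]$. Among the segments of width at least
$\tau$, discard the last one of each type. Every remaining segment
precedes a box of width at least $\tau$ in its sorted list, so all its
boxes have width at least $\tau$. Lemmas \ref{lemma:segment} and
\ref{lemma:lines} give
\begin{equation}\label{eqn:count}
 (c-1)\big(n_{I(L)}(\tau)-k\big)\ \le\sum_{R:\,w(R)\ge\tau}a(R)
 \ =\ \sum_P\alpha_P\,n_P(\tau).
\end{equation}
Thus the patterns $P$ with coefficients $\alpha_P/(c-1)$, together
with the pattern $(1)$ with coefficient $k$, form a fractional cover
of $I(L)$. Its cost is $M=T_k\,OPT(L)/(c-1)+k$. Apply
Lemma~\ref{lemma:round}, multiply by $c$, and use
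$(1+\epsilon)k\le2k$.
\end{proof}

\noindent{\bf Remark.} The asymptotic PTAS in Step 3 can be avoided by
making the segments so tall that few of them are wide. Let
$V=\sum_Ra(R)w(R)$; Lemma~\ref{lemma:lines} gives $V\le T_k\,OPT(L)$.
Take $\epsilon=1/k$ and $c=1+k+V/k^3$. For $\tau=\epsilon/2$ the
middle sum in (\ref{eqn:count}) is at most $2kV$, so at most $k+2k^4$
segments are wider than $\epsilon/2$. Pack these optimally by
exhaustive search, and add the others by First Fit. For fixed $k$ this
takes polynomial time. By the proof of Lemma~\ref{lemma:round}, this
packing obeys the bound of that lemma. Its height is therefore at most
the right-hand side in Theorem~\ref{theorem:main}, which is at most
\[
 \Big(1+\frac1k\Big)^2T_k\,OPT(L)+4ck^2\ \le\
 \Big(1+\frac7k\Big)T_k\,OPT(L)+4k^2(k+1).
\]
So a ratio arbitrarily close to $T_\infty$ is obtained without any
cited subroutine.

\section{Conclusions}
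The harmonic bound for 3SP follows from three elementary steps. An
optimal packing, once stretched, is a fractional packing of the widths
of the boxes. Dividing it by $c-1$ covers all but $k$ segments.
Rounding then produces the bins. The geometry of the optimal packing
enters only through the fact that two disjoint boxes are separated
along some axis.

\begin{center}
{\bf Appendix}
\end{center}

\begin{proof}[Proof of Lemma \ref{lemma:harmonic}]
This is the classical greedy argument. Let $\rho=k/(k-1)$ and
$U_j=\sum_{i=j}^m1/t_i+\rho/t_{m+1}$, so that $U_1=T_k$ and
$U_j\ge1/t_j$. We show for $j=m+1,m,\dots,1$ that positive numbers
with sum at most $1/t_j$ have total $f_k$-value at most $U_j$. For
$j=m+1$ all the numbers have type $k$, and the claim is immediate.

Let $j\le m$ and $t=t_j<k$. If one number exceeds $1/(t+1)$, then its
value is $1/t$, and the others sum to less than
$1/t-1/(t+1)=1/t_{j+1}$. By induction the total is at most
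$1/t+U_{j+1}=U_j$.

Otherwise every number $x$ is at most $1/(t+1)$. If $k\ge t+2$, then
$f_k(x)\le\frac{t+2}{t+1}x$, and the total is at most
$\frac{t+2}{t(t+1)}=1/t+1/t_{j+1}\le U_j$. If $k=t+1$, then $j=m$ and
$f_k(x)=\rho x$, and the total is at most
$\rho/t=1/t+\rho/t_{m+1}=U_m$.
\end{proof}
\end{document}
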